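\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GF}[1]{\mathbb{F}_{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\redF}{\widehat{\mathcal{F}}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
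\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the connectivity of symplectic frame complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a symplectic space of dimension $2n$ over a field whose characteristic is $0$ or large with respect to $n$.
We show that the exact connectivity of the frame complex of $V$ is determined by the syzygies of the Lagrangian Grassmannians.
By applying Garland's method to quaternionic projective spaces, we deduce that this connectivity is $n-\Theta(\sqrt n)$.
In particular, over these fields the reduced frame poset is homotopy Cohen-Macaulay if and only if $n\leq 5$.
We also prove that for $n\geq 6$ this property fails over every field, which answers a question of Piterman in the negative.
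\end{abstract}

\subjclass[2020]{05E45, 20J05, 51E24, 13D02}

\keywords{Symplectic forms, frame complex, connectivity, Koszul homology, Lagrangian Grassmannian}

\maketitle

\section{Introduction}

In \cite{PW22}, Piterman and Welker studied the complex of orthogonal frames of a unitary space, and in \cite{Pit} Piterman treated its symplectic counterpart.
For a symplectic space $V$ of dimension $2n$ over a field $\KK$, a \textit{frame} is a set of pairwise orthogonal non-degenerate $2$-dimensional subspaces.
The frames are the simplices of the \textit{frame complex} $\F(V)$.
For $n\geq 2$, this complex has the homotopy type of the $(n-2)$-dimensional poset $\redF(V)$ of frames of size different from $0$ and $n-1$.
The basic problem is to determine how highly connected it is.

The poset of non-degenerate subspaces of $V$ and the poset of orthogonal decompositions are homotopy Cohen-Macaulay, by work of Das \cite{Das} and of van der Kallen and Looijenga \cite{vdKL}.
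Much less is known for frames.
By \cite{Pit}, $\F(V)$ is connected for $n\geq 3$ and simply connected for $n\geq 5$.
For the closely related complexes of hyperbolic pairs, which are used in homological stability, the connectivity bounds of Charney \cite{Cha} and of Mirzaii and van der Kallen \cite{MvdK} are about $n/2$.
Over a finite field $\GF{q}$, Garland's method gives more, but only for rational homology: it is proved in \cite{Pit} that $\redF(V)$ is Cohen-Macaulay over $\QQ$ if $n<q+3$.
That article closes by asking whether the same bound implies that $\redF(V)$ is homotopy Cohen-Macaulay.
One might therefore expect $\F(V)$ to be $(n-3)$-connected whenever $\KK$ is large.

In this article, we determine the connectivity of $\F(V)$ for all fields of characteristic $0$ and all fields, finite or not, of large characteristic.
The answer is not $n-3$, and it comes from projective geometry.
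Let $A=\bigoplus_m A_m$ be the homogeneous coordinate ring over $\QQ$ of the Lagrangian Grassmannian $\LG(r,2r)$ in its Pl\"ucker embedding.
Its Koszul homology group $K_{k,s}(r)=\Tor_k^{\Sym A_1}(A,\QQ)_{k+s}$ is the homology of
\[ \Lambda^{k+1}A_1\otimes A_{s-1}\longrightarrow \Lambda^{k}A_1\otimes A_{s}\longrightarrow \Lambda^{k-1}A_1\otimes A_{s+1}.\]
We define
\[ \delta(n):=\max\{s : K_{k,s}(r)\neq 0 \text{ for some } r\geq 1 \text{ and some } k\leq n-s\}.\]
Our main results are the following three theorems.

\begin{theorem}
\label{main:thm}
For every $n\geq 2$ there is an integer $p_0(n)$ with the following property.
Let $V$ be a symplectic space of dimension $2n$ over a field $\KK$ of characteristic $0$ or greater than $p_0(n)$.
\begin{enumerate}
\item $\F(V)$ is $(n-\delta(n)-2)$-connected.
\item $\widetilde{H}_{n-\delta(n)-1}(\F(V),\KK)\neq 0$. Thus item (1) is sharp.
\item $\redF(V)$ is homotopy Cohen-Macaulay if and only if $n\leq 5$.
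\end{enumerate}
\end{theorem}

\begin{theorem}
\label{main:delta}
For all $n\geq 0$ we have
\[ \big\lfloor \sqrt{n/2}\,\big\rfloor\ \leq\ \delta(n)\ \leq\ \sqrt{3n/2+1}-1.\]
Moreover, $\delta(n)=1$ for $2\leq n\leq 5$, $\delta(n)=2$ for $6\leq n\leq 9$, and $\delta(n)=3$ for $10\leq n\leq 15$.
\end{theorem}

Hence, in characteristic $0$, the connectivity of $\F(V)$ does not depend on the field and equals $n-\Theta(\sqrt n)$.
The first obstruction can be written down explicitly, and it exists in all characteristics.

\begin{theorem}
\label{main:allfields}
Let $V$ be a symplectic space of dimension $2n$, $n\geq 6$, over any field $\KK$.
Then $\widetilde{H}_{n-3}(\F(V),\KK)\neq 0$, so $\redF(V)$ is not homotopy Cohen-Macaulay.
\end{theorem}

In particular, the question from \cite{Pit} has a negative answer for every $q\geq 4$.
The obstruction is torsion at the characteristic of the field, which is invisible to Garland's method.

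The main step towards Theorem \ref{main:thm} is Theorem \ref{thm:algebraic}.
It says that, for $\KK=\QQ$, a homology group that appears for the first time at a given distance below the top degree is rationally an \textit{algebraic} representation of $\Sp(V)$, and that it cannot be a non-zero torsion group.
Algebraic representations can be detected on the compact form of $\Sp(V)$, where there is an invariant probability measure.
In this way, Garland's method yields integral vanishing results for an infinite complex.

The paper is organised as follows.
Section 2 fixes notation and constructs cycles from Eichler transformations.
In Section 3 we use these cycles to prove a moving lemma, from which we derive Theorem \ref{thm:algebraic} in Section 4.
In Section 5 we relate frames to Lagrangian Grassmannians, prove Theorem \ref{main:delta} and settle the case $\KK=\QQ$.
Section 6 transfers the result to other fields, and Section 7 deals with the fundamental group and completes the proof of Theorem \ref{main:thm}.
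Theorem \ref{main:allfields} is proved in Section 8, which depends only on Section 2.
We end with some open problems in Section 9.

\section{Symplectic spaces and Eichler transformations}

By a \textit{space} we mean a finite-dimensional vector space $W$ with an alternating form $\Psi$, possibly degenerate.
Its \textit{genus} is $\frac12\dim (W/\Rad(W))$, and it is \textit{symplectic} if $\Rad(W)=0$.
A \textit{plane} is a non-degenerate subspace of dimension $2$, and $\F(W)$ is defined as in the introduction.
For a frame $\sigma$ we write $\gen{\sigma}$ for its span and $\sigma^\perp$ for $\gen{\sigma}^\perp$, so $W=\gen{\sigma}\oplus\sigma^\perp$.

It will be convenient to grade chains by size instead of dimension.
Let $C(W)$ be the augmented simplicial chain complex of $\F(W)$, with the frames of size $j$ in degree $j$, and put
\[ \Hh_j(W):=H_j(C(W))=\widetilde{H}_{j-1}(\F(W),\ZZ).\]
We write $\Hh_j(W,\KK)$ for coefficients in $\KK$.
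A \textit{$j$-chain of $W$} is an element $y\in C_j(W)$, and $\supp y$ is the set of frames occurring in it.
If all planes occurring in $y$ are orthogonal to all planes occurring in $z$, we denote the join of these chains by $y*z$.

Suppose that $W=V\oplus\KK v$, with $V$ symplectic and $\Rad(W)=\KK v\neq 0$.
The planes of $W$ are the graphs
\[ S^\varphi=\{x+\varphi(x)v : x\in S\},\]
where $S$ is a plane of $V$ and $\varphi\in S^*$.

\begin{lemma}
\label{lm:radical}
In this situation, $C(W)$ is the direct sum of the subcomplexes
\[ (S_1-S_1^{\varphi_1})*\cdots*(S_t-S_t^{\varphi_t})*C(\tau^\perp\cap V),\]
where $\tau=\{S_1,\ldots,S_t\}$ runs over the frames of $V$, $t\geq 0$, and $0\neq \varphi_i\in S_i^*$.
\end{lemma}

\begin{proof}
Orthogonality of two graphs depends only on the underlying planes of $V$.
So it suffices to replace, for each $S$, the basis $\{S^\varphi\}_{\varphi}$ by the basis consisting of $S$ and the cycles $S-S^\varphi$, $\varphi\neq0$.
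\end{proof}

Now let $S$ be a plane in an arbitrary space $W$, with a basis $a,b$ such that $\Psi(a,b)=1$.
For $w\in S^\perp$, the \textit{Eichler transformation} $E_w$ is the isometry of $W$ given by
\[ E_w(a)=a,\qquad E_w(b)=b+w,\qquad E_w(x)=x+\Psi(w,x)a\quad (x\in S^\perp).\]
The maps $E_wE_{w'}$ and $E_{w+w'}$ differ by a transvection with centre $\gen{a}$, and they agree if $\Psi(w,w')=0$.
Such a transvection fixes every plane that contains $a$ or is orthogonal to $a$.
Therefore the abelian group $S^\perp$ acts on the subcomplex of $\F(W)$ spanned by these planes.
The chains of this subcomplex form a module over the commutative ring $\ZZ[S^\perp]$, whose basis elements we also denote by $E_w$.

\begin{definition}
Let $y$ be a chain of $S^\perp$.
An element $\rho\in\ZZ[S^\perp]$ is \textit{adapted} to $y$ if
\[\rho=\prod_{\sigma\in\supp y}(1-E_{w_\sigma})\quad\text{for some vectors } w_\sigma\in S^\perp\cap\sigma^\perp.\]
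\end{definition}

Since $E_{w_\sigma}$ fixes $\gen{\sigma}$ pointwise, we then have $\rho y=0$, and so
\begin{equation}
\label{eq:boundary}
\partial\big(\rho(S*y)\big)=-\rho(S*\partial y).
\end{equation}
In particular, if $y$ is a cycle, then $\rho^d(S*y)$ is a cycle for all $d\geq1$.

\begin{lemma}
\label{lm:persist}
Let $S$ be a plane in a symplectic space $V$ of genus $n+1$ over $\KK$, and let $j<n$.
If $\Hh_j(S^\perp,\KK)\neq0$ then $\Hh_{j+1}(V,\KK)\neq 0$.
\end{lemma}

\begin{proof}
Let $z$ be a cycle representing a non-zero class, and choose $0\neq w_\sigma\in S^\perp\cap\sigma^\perp$ for $\sigma\in\supp z$.
In characteristic $0$, let $\rho=\prod(1-E_{w_\sigma})$, which is non-zero in the domain $\KK[S^\perp]$.
In positive characteristic, let $\rho$ be the sum of the elements of the finite group generated by the $E_{w_\sigma}$ in $\KK[S^\perp]$.
In both cases $\rho z=0$, so $\rho(S*z)$ is a cycle.

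Let $E_w$ have non-zero coefficient in $\rho$, and put $T=E_wS$.
Consider the map $C_{*+1}(V)\to C_*(T^\perp)$ that sends $T*\sigma$ to $\sigma$ and kills the frames not containing $T$.
It is a chain map up to sign, and it sends $\rho(S*z)$ to a non-zero multiple of $E_wz$.
The latter is not a boundary in $T^\perp$.
\end{proof}

\section{Moving chains away from a vector}

In this section, $W$ is a space over $\QQ$.
We say that a chain $y$ \textit{avoids} a vector $u$ if $u\notin\gen{\sigma}$ for all $\sigma\in\supp y$.
The chains that avoid $u$ form a subcomplex of $C(W)$.

\begin{definition}
A group $Z$ of $j$-cycles of $W$ is \textit{large} if the following holds.
For every plane $T$ with a symplectic basis, every $(j-1)$-cycle $z$ of $T^\perp$ and every $\rho\in\ZZ[T^\perp]$ adapted to $z$, there is $d\geq1$ with $\rho^d(T*z)\in Z$.
\end{definition}

\begin{proposition}
\label{prop:moving}
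Let $j$ be smaller than the genus of $W$, let $Z$ be a large group of $j$-cycles, and let $0\neq u\in W$.
If $y$ is a $j$-chain such that $\partial y$ avoids $u$, then $y$ is congruent modulo $Z$ to a chain that avoids $u$.
\end{proposition}

\begin{proof}
For a frame $\sigma$ and $x\in\gen{\sigma}$, let $\ell(\sigma,x)$ be the number of planes of $\sigma$ in which $x$ has a non-zero component.
Put $\ell(\sigma,x)=\infty$ if $x\notin\gen{\sigma}$.

Modulo chains avoiding $u$, we can write $y=\sum_\tau \tau*z_\tau$, where $\tau$ runs over frames with $\ell(\tau,u)=|\tau|$ and $z_\tau$ is a chain of $\tau^\perp$.
Removing a plane of $\tau$ from a frame of $\tau*z_\tau$ gives a frame that avoids $u$.
Hence the hypothesis says that every $z_\tau$ is a cycle.
It is enough to find, for each $\tau$, an element of $Z$ that differs from $\pm\tau*z_\tau$ only by frames $\sigma$ with $\ell(\sigma,u)>|\tau|$.
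Indeed, by subtracting such elements we can increase the minimum of $\ell(\sigma,u)$ on $\supp y$ until it is infinite.

Write $\tau=\{T_1,\ldots,T_t\}$ and $u=b_1+\cdots+b_t$ with $0\neq b_i\in T_i$, and choose $a_i\in T_i$ with $\Psi(a_i,b_i)=1$.
Put
\[ u_i=b_1+\cdots+b_i,\qquad W_i=\tau^\perp\oplus T_1\oplus\cdots\oplus T_i .\]
Starting from $z_0=z_\tau$, we construct cycles $z_i$ of $W_i$ with the following properties.
\begin{enumerate}
\item[(a)] $z_i-T_i*\cdots*T_1*z_0$ involves only frames $\sigma$ with $\ell(\sigma,u_i)>i$.
\item[(b)] For $\sigma\in\supp z_i$, the projection of $\sigma^\perp\cap W_i$ to $W_0$ is non-zero.
\end{enumerate}
For $i=0$, property (b) holds because $j$ is smaller than the genus.

Suppose that $z_{i-1}$ is given.
By (b), there is a linear form $f$ on $W_{i-1}$ that vanishes on $T_1,\ldots,T_{i-1}$ but on none of the subspaces $\sigma^\perp\cap W_{i-1}$, $\sigma\in\supp z_{i-1}$.
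Choose $w_\sigma\in\sigma^\perp\cap W_{i-1}$ with $f(w_\sigma)>0$, and let $\Gamma$ be the group generated by these vectors.
Since $\Gamma$ is finitely generated, after multiplying all the $w_\sigma$ by a large positive integer we may assume:
\begin{enumerate}
\item[(c)] If $\sigma\in\supp z_{i-1}$ and $u_{i-1}$ has a non-zero component in a plane of $\sigma$ or in $\sigma^\perp$, then so does $u_{i-1}-w$, in the same summand, for all $w\in\Gamma$.
\end{enumerate}
Using the basis $a_i,b_i$ of $T_i$, put $\rho=\prod_\sigma(1-E_{w_\sigma})$ and $z_i=\rho^d(T_i*z_{i-1})$, with any $d\geq 1$.
Property (b) is preserved, because $E_w$ changes vectors of $W_{i-1}$ only by multiples of $a_i$.

To check (a), note that $\rho^d-1$ is a combination of elements $E_w$ with $w\in\Gamma$ and $f(w)>0$.
The chain $T_i*z_{i-1}$ satisfies (a).
For such a $w$ and $\sigma\in\supp z_{i-1}$, we have $E_w^{-1}u_i\equiv b_i+(u_{i-1}-w)$ modulo $\gen{a_i}$, and hence
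\[ \ell\big(E_w(T_i*\sigma),u_i\big)=1+\ell(\sigma,u_{i-1}-w).\]
We must show that $\ell(\sigma,u_{i-1}-w)>i-1$.
This follows from (c) if $\ell(\sigma,u_{i-1})>i-1$.
Otherwise $\sigma$ contains $T_1,\ldots,T_{i-1}$, and by (c) the vector $u_{i-1}-w$ has a non-zero component in each of them.
It does not lie in their sum, as $f(u_{i-1}-w)\neq0$.
This proves (a).

Finally, $t\geq 1$, and in the last step we choose $d$ so that $z_t\in Z$.
\end{proof}

\section{The first homology group is algebraic}

Throughout this section, we fix integers $n\geq s\geq2$ and a symplectic space $V$ of genus $n$ over $\QQ$.
We assume:
\begin{equation}
\label{eq:hyp}
\Hh_j(V')=0 \text{ for every symplectic $\QQ$-space $V'$ of genus $n'<n$ and all } j\leq n'-s.
\end{equation}
We put $k=n-s$, $G=\Sp(V)$ and $M=\Hh_k(V)$.
Our goal is the following result.

\begin{theorem}
\label{thm:algebraic}
Under hypothesis \eqref{eq:hyp}, the following assertions hold.
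\begin{enumerate}
\item $\Hh_j(V)=0$ for $j<k$.
\item $M\otimes\QQ$ is a sum of finite-dimensional algebraic representations of $G$.
\item If $M\otimes\QQ=0$ then $M=0$.
\end{enumerate}
\end{theorem}

We begin by finding generators of $M$.
For this we use vectors in general position, as in proofs of homological stability (compare \cite{Sch}).

\begin{lemma}
\label{lm:generators}
We have $\Hh_j(V)=0$ for $j<k$.
The group $M$ is generated by the classes of the cycles
\begin{equation}
\label{eq:generator}
(S-E_vS)*z,
\end{equation}
where $S$ is a plane with a symplectic basis, $0\neq v\in S^\perp$, and $z$ is a $(k-1)$-cycle of $S^\perp\cap v^\perp$.
\end{lemma}

\begin{proof}
For a symplectic space $U$ of genus $m$, let $X(U)$ be the simplicial complex of linearly independent subsets of $U$ all of whose subsets of even size span non-degenerate subspaces.
The span of a simplex of odd size has a $1$-dimensional radical.
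Given finitely many simplices of size $<2m$, choose a vector that lies in none of their spans and is orthogonal to none of the radicals of their odd faces.
This vector can be added to each of them.
So the augmented chain complex of $X(U)$, graded by size, is exact in degrees $<2m$.

Consider the double complex spanned by the pairs $(\xi,\sigma)$, where $\sigma$ is a frame of $V$ and $\xi\in X(\sigma^\perp)$, both possibly empty.
Since $|\sigma|+2(n-|\sigma|)\geq n$, its total homology vanishes in degrees $<n$.
It is the abutment of a spectral sequence with
\[ E^1_{i,j}=\bigoplus_{\xi\in X(V),\ |\xi|=i}\Hh_j(\xi^\perp).\]
Here $\xi^\perp$ has genus $n-\lceil i/2\rceil$ and a radical of dimension at most $1$.
By \eqref{eq:hyp} and Lemma \ref{lm:radical}, $E^1_{i,j}=0$ if $i\geq1$ and $j\leq k-\lceil i/2\rceil$.
For $j\leq k$, the group $E^1_{0,j}=\Hh_j(V)$ must be killed by differentials from the positions $(i,j-i+1)$.
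These vanish for $i\geq2$, and also for $i=1$ if $j<k$.
This proves the first assertion, and shows that $M$ is generated by the images of the groups $\Hh_k(v^\perp)$, $v\neq 0$.

Write $v^\perp=V'\oplus\QQ v$ and apply Lemma \ref{lm:radical}.
The cycles in the summand with $t=0$ bound in $V$, since they can be joined with the plane $(V')^\perp$.
The cycles in the other summands have the form $(S-S^\varphi)*z$, and $S^\varphi=E_vS$ for a symplectic basis $a,b$ of $S$ with $\varphi=\Psi(a,\cdot)$.
\end{proof}

Let $S$ be a plane of $V$ with a symplectic basis.
For a $(k-1)$-cycle $z$ of $S^\perp$, consider the ideal
\[ \fa(z):=\{\rho\in\ZZ[S^\perp] : \rho(S*z)\text{ is a boundary in } C(V)\}.\]
For a prime ideal $\fp$ of $\ZZ[S^\perp]$, the vectors $w$ with $1-E_w\in\fp$ form a subgroup of $S^\perp$.
We denote by $V_\fp$ the largest subspace contained in this subgroup.

\begin{lemma}
\label{lm:key}
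Let $z$ be a $(k-1)$-cycle of $S^\perp$.
\begin{enumerate}
\item If $\fp\supseteq\fa(z)$ is prime and $0\neq u\in S^\perp\cap V_\fp^\perp$, then $z$ does not avoid $u$.
\item If $\rho$ is adapted to $z$, then $\rho^d(S*z)$ is a boundary in $C(V)$ for some $d\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $z$ avoids $u$.
By \eqref{eq:hyp}, $z=\partial y$ for a $k$-chain $y$ of $S^\perp$.
Since $k<n-1$, Proposition \ref{prop:moving}, applied to the group of all cycles, allows us to assume that $y$ avoids $u$.
Thus, for $\sigma\in\supp y$, the subspace $S^\perp\cap\sigma^\perp$ is not orthogonal to $u$, so it is not contained in $V_\fp$.
Hence it contains a vector $w_\sigma$ with $1-E_{w_\sigma}\notin\fp$.
The product of the elements $1-E_{w_\sigma}$ lies outside $\fp$, but it lies in $\fa(z)$ by \eqref{eq:boundary}.
This contradiction proves (1).

For (2) we may assume that $z\neq0$.
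If no power of $\rho=\prod(1-E_{w_\sigma})$ lies in $\fa(z)$, there is a prime $\fp\supseteq\fa(z)$ with $\rho\notin\fp$.
For $\sigma\in\supp z$ we get $w_\sigma\notin V_\fp$, and therefore $S^\perp\cap V_\fp^\perp\not\subseteq\gen{\sigma}$.
As $\QQ$ is infinite, some $u\in S^\perp\cap V_\fp^\perp$ lies in none of these subspaces $\gen{\sigma}$.
This contradicts (1).
\end{proof}

We say that an element $c$ of a $G$-module is \textit{unipotent for} a subset $X\subseteq G$ if every $g\in X$ satisfies $(1-g)^dc=0$ for some $d$.

\begin{proposition}
\label{prop:unipotent}
The class $c\in M$ of a cycle \eqref{eq:generator} is unipotent for $\{E_w: w\in S^\perp\}$.
\end{proposition}

\begin{proof}
Let $W=S^\perp\cap v^\perp$, a space of genus $n-2>k-1$, and put $x=S-E_vS$.
Let $Z$ be the group of $(k-1)$-cycles $y$ of $W$ such that $x*y$ is a boundary in $C(V)$.

We claim that $Z$ is large.
Let $T$ be a plane of $W$ with a symplectic basis, $y$ a $(k-2)$-cycle of $T^\perp\cap W$, and $\rho\in\ZZ[T^\perp\cap W]$ adapted to $y$.
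The Eichler transformations occurring in $\rho$, regarded as isometries of $V$, fix $S$ and $v$ pointwise.
Hence
\[ x*\rho^d(T*y)=\pm\rho^d(T*x*y).\]
Moreover $\rho^2$ is adapted to the $(k-1)$-cycle $x*y$ of $T^\perp$.
By Lemma \ref{lm:key}(2), applied to the plane $T$, the right-hand side is a boundary for some $d$.
This proves the claim.

Now let $\fp$ be a prime ideal of $\ZZ[S^\perp]$ containing the annihilator of $c$.
Suppose that $V_\fp\neq S^\perp$, and pick $0\neq u\in S^\perp\cap V_\fp^\perp$.
Changing $z$ by an element of $Z$ does not change $c$, so we may assume that $z$ avoids $u$.
This is automatic if $u\notin W$, and otherwise it follows from Proposition \ref{prop:moving}.
But $c$ is the class of $(1-E_v)(S*z)$, so $\fa(z)$ annihilates $c$ and $\fa(z)\subseteq\fp$.
This contradicts Lemma \ref{lm:key}(1).
Thus $V_\fp=S^\perp$ for all such $\fp$, that is, every $1-E_w$ lies in the radical of the annihilator of $c$.
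\end{proof}

Next we propagate this property to all root subgroups; for a related phenomenon on Lie groups, see \cite{ALD}.
Fix a symplectic basis $a_1,b_1,\ldots,a_n,b_n$ of $V$.
The roots are $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm2\varepsilon_i$, and we write $X_\alpha=\{x_\alpha(t):t\in\QQ\}$ for the root subgroups.

Let $X\cong\QQ^e$ be a subgroup of $G$, and let $c$ be a vector in a $\QQ G$-module.
Then $c$ is unipotent for $X$ if and only if $g\mapsto gc$ is a polynomial map from $X$ to a finite-dimensional subspace.
Indeed, if $c$ is unipotent for $X$, then $X$ acts by unipotent operators on the span of $Xc$, and their logarithm is additive, hence $\QQ$-linear.
The converse is clear.

\begin{lemma}
\label{lm:roots}
Let $N$ be a $\QQ G$-module and $c\in N$.
\begin{enumerate}
\item If $c$ is unipotent for $X_\alpha$ and $X_\beta$, and $\alpha+\beta$ is a root, then $c$ is unipotent for $X_{\alpha+\beta}$.
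\item If $c$ is unipotent for all root subgroups, it generates a finite-dimensional algebraic representation of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), one of the two roots is short, say $\alpha$.
Let $Y$ be the product of the groups $X_{\beta+i\alpha}$, $i\geq0$.
By the commutator relations in type $C$, the group $Y$ is isomorphic to $\QQ^2$ or $\QQ^3$, it is normalised by $X_\alpha$, and it is spanned by any three of the lines $Y_t=x_\alpha(t)X_\beta x_\alpha(-t)$.

Since $t\mapsto x_\alpha(t)c$ is polynomial, there is $d$ such that $c$ is a linear combination of $x_\alpha(t_1)c,\ldots,x_\alpha(t_d)c$ whenever the $t_i$ are distinct.
The vector $x_\alpha(t)c$ is unipotent for $Y_t$.
Hence, for any $g_i\in Y_{t_i}$, a power of $\prod_i(1-g_i)$ annihilates $c$.
It follows that a prime ideal of $\QQ[Y]$ containing the annihilator of $c$ contains $1-Y_t$ for all but finitely many $t$, and so it contains $1-Y$.
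Thus $c$ is unipotent for $Y$, which proves (1).

We also see that the coefficients of the polynomial $x_\alpha(t)c$ are unipotent for $Y$, so $(y,t)\mapsto yx_\alpha(t)c$ is polynomial.
Therefore every vector of the orbit $YX_\alpha c$ is unipotent for $X_\alpha$ and for $X_\beta$.

For (2), let $N'$ be the subspace of vectors that are unipotent for all root subgroups.
Let $c\in N'$ and $g\in X_\gamma$.
If $\gamma'\neq-\gamma$, then $gc$ is unipotent for $X_{\gamma'}$: either the two root subgroups commute, or the previous paragraph applies.
As $n\geq2$, the root $-\gamma$ is a sum of two other roots, and so $gc\in N'$ by (1).
Hence $N'$ is a submodule.
By the Bruhat decomposition, $G$ is a product of finitely many root subgroups, so $Gc$ spans a finite-dimensional space.
On this space the root subgroups act polynomially.
The torus acts by Laurent polynomials, since it is parametrised by products of the elements $w_\alpha(t)w_\alpha(1)^{-1}$, where $w_\alpha(t)=x_\alpha(t)x_{-\alpha}(-t^{-1})x_\alpha(t)$.
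So the action is given by regular functions on the big cell and on each of its $G$-translates, and hence it is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Item (1) is part of Lemma \ref{lm:generators}.
Let $c$ be the class of a cycle \eqref{eq:generator}.
Let $J$ be the augmentation ideal of the group ring $\ZZ[S^*]$, with basis $[\varphi]$, and define
\[ \theta:J\to M,\qquad \sum_\varphi n_\varphi[\varphi]\ \mapsto\ \text{the class of } \Big(\sum_\varphi n_\varphi S^\varphi\Big)*z .\]
The image of $\theta$ contains $c$.
The map $\theta$ is equivariant for the subgroup $\SL(S)$ of $G$.
Moreover, translation by $\varphi=\Psi(a',\cdot)\neq 0$ is induced by an isometry fixing $z$, namely the map $E_v$ associated with a symplectic basis $a',b'$ of $S$.
So $\ker\theta$ is an $\SL(S)$-stable ideal.
By Proposition \ref{prop:unipotent}, there is $d$ such that this ideal contains $(1-[\varphi])^d$ for one $\varphi\neq0$, and hence for all $\varphi$.

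It follows that $J^d\subseteq\ker\theta$, by the identity
\[ \prod_{i=1}^d(1-[\varphi_i])=\sum_{I\subseteq\{1,\ldots,d\}}(-1)^{|I|}\Big[\sum_{i\in I}\varphi_i\Big]\Big(1-\Big[-\sum_{i\in I}\varphi_i/i\Big]\Big)^d \]
from the theory of Fr\'echet's functional equation (cf. \cite{Dj}).
To verify it, expand the right-hand side as $\sum_{j=0}^d(-1)^j\binom dj\prod_i\big(1-[(1-j/i)\varphi_i]\big)$, where only the term $j=0$ survives.

Each $J^i/J^{i+1}$ is a quotient of $\Sym^i_\ZZ(S^*)=\Sym_\QQ^i(S^*)$.
Hence $[\varphi]\mapsto\exp\varphi$ induces an $\SL(S)$-equivariant isomorphism
\[ J/J^d\cong P:=\bigoplus_{0<i<d}\Sym^i(S^*),\]
and we regard $\theta$ as a map $P\to M$.
Therefore the image of $c$ in $M\otimes\QQ$ lies in an algebraic representation of $\SL(S)$.
Extend the given basis $a_1,b_1$ of $S$ to a symplectic basis of $V$.
Then the image of $c$ is unipotent for $X_{\pm2\varepsilon_1}$, and by Proposition \ref{prop:unipotent} also for all $X_{\varepsilon_1\pm\varepsilon_j}$.
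Every root is obtained from these by repeatedly adding two roots.
So (2) follows from Lemmas \ref{lm:generators} and \ref{lm:roots}.

Finally, suppose that $M$ is a torsion group, and let $0<i<d$.
There is a positive integer $e$ with $\theta(e\varphi^i)=0$ for one $\varphi\neq0$, and hence for all $\varphi$.
The elements $e\varphi^i$ generate $\Sym^i(S^*)$ as a group, because the $i$-th powers generate the additive group of $\QQ$.
Thus $\theta=0$ and $c=0$, which proves (3).
\end{proof}

\section{Lagrangian Grassmannians and Garland's method}

In this section, $V$ is a symplectic space of genus $n$ over $\QQ$, and $G=\Sp(V)$.
For $r\geq1$, put $\Phi_r(V)=\Lambda(V\otimes\QQ^r)$.
Every irreducible algebraic representation of $G$ occurs in some $\Phi_r(V)$, since the fundamental ones occur in $\Lambda V$.

\begin{lemma}
\label{lm:howe}
The $j$-th homology group of the complex of coinvariants $(C(V)\otimes\Phi_r(V))_G$ is $K_{j,n-j}(r)$.
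\end{lemma}

\begin{proof}
Let $A'_m=\Phi_r(U)_{\Sp(U)}$ for $U$ symplectic of genus $m$.
This space has only even exterior degrees, because $-1\in\Sp(U)$.
The isomorphisms $\Phi_r(U)\otimes\Phi_r(U')\cong\Phi_r(U\oplus U')$ make $A'=\bigoplus A'_m$ a commutative algebra generated by $A'_1$.
By skew Howe duality \cite[Section 3.8]{Howe}, the Lie algebra $\mathfrak{sp}_{2r}$ acts on $\Phi_r(U)$, commuting with $\Sp(U)$ and compatibly with these isomorphisms, and the multiplicity space $A'_m$ of the trivial representation is irreducible of highest weight $m\omega_r$.
This representation occurs once in $\Sym^m A'_1$, so $A'$ is the coordinate ring $A$ of $\LG(r,2r)$.

By Witt's lemma, $G$ is transitive on the frames of size $j$, with stabiliser
\begin{equation}
\label{eq:stabiliser}
(\SL_2(\QQ)^j\rtimes\mathfrak{S}_j)\times\Sp_{2(n-j)}(\QQ).
\end{equation}
Hence $(C_j(V)\otimes\Phi_r(V))_G=\Lambda^jA_1\otimes A_{n-j}$.
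Deleting a plane from a frame corresponds to multiplying the corresponding factor $A_1$ into $A_{n-j}$, so the differential is the Koszul differential.
\end{proof}

We now apply the method of Garland \cite{Gar} to the compact form of $G$.

\begin{proposition}
\label{prop:garland}
If $K_{k,s}(r)\neq0$, then $3k\geq s(2s+1)$.
\end{proposition}

\begin{proof}
We may assume that $s\geq1$, and then $k\geq1$.
Let $n=k+s$ and $N=\Phi_r(V)^*\otimes\CC$.
In degree $j$, the complexified dual of the complex in Lemma \ref{lm:howe} consists of the vectors of $N$ on which the group \eqref{eq:stabiliser} acts by the sign of $\mathfrak S_j$.
By Zariski density, we can replace this group by the corresponding subgroup of the compact symplectic group $\Sp(n)$.
So a $j$-cochain is an alternating $\Sp(n)$-equivariant function with values in $N$, defined on the $j$-tuples of pairwise orthogonal quaternionic lines in $\mathbb{H}^n$, and the differential $\mathrm{d}$ is the simplicial coboundary.
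We use an invariant inner product on $N$ and the invariant probability measures on the spaces of tuples.

Let $f\neq0$ be a $k$-cocycle orthogonal to the coboundaries.
The mean $g(y)$ of $f(x,y)$ over the first variable is a $(k-1)$-cochain with $\gen{f,\mathrm{d}g}=k\|g\|^2$, so $g=0$.
Expanding the norm of $\mathrm{d}f$ gives
\begin{equation}
\label{eq:garland}
0=\|\mathrm{d}f\|^2=(k+1)\|f\|^2-k(k+1)\int\gen{f(x,y),f(x',y)},
\end{equation}
where $(x,x',y)$ runs over the orthogonal $(k+1)$-tuples.

For fixed $y$, the lines $x$ and $x'$ vary in a quaternionic projective space of dimension $s$.
Consider the operator that averages a function on this space over the lines orthogonal to a given line.
The zonal spherical functions are the normalised Jacobi polynomials $P_i^{(2s-1,1)}$, and orthogonal lines correspond to the argument $-1$ (see \cite[Chapter V, Section 4]{Hel}).
So the eigenvalues of this operator are
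\[ \frac{P_i^{(2s-1,1)}(-1)}{P_i^{(2s-1,1)}(1)}=(-1)^i\prod_{e=0}^{i-1}\frac{2+e}{2s+e},\qquad i\geq 0.\]
On functions of mean zero we have $i\geq 1$, and the largest eigenvalue is $\lambda=3/(s(2s+1))$, attained at $i=2$.
Thus the integral in \eqref{eq:garland} is at most $\lambda\|f\|^2$, and $k\lambda\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:delta}]
By Proposition \ref{prop:garland}, $s=\delta(n)$ satisfies $3n\geq 2s(s+2)$.
This gives all the upper bounds.

For the lower bound, identify $A_m$ with the span of the products of at most $m$ minors of a generic symmetric $r\times r$ matrix.
The constant $1\in A_1$ is a non-zero-divisor, so $A$ has the same Koszul homology as $\overline A=\bigoplus A_m/A_{m-1}$.
The space $\overline A_m$ is graded by polynomial degree, and it lives in degrees $\geq m$.
Its part of degree $m$ is the space of forms of degree $m$ modulo the ideal of $2\times2$ minors.
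Hence the Koszul complex of $\overline{A}$ has as a direct summand that of the second Veronese subring of $\QQ[x_1,\ldots,x_r]$.
Take $r=2s$.
Modulo the regular sequence $x_1^2,\ldots,x_r^2$, this subring has $s(2s-1)$ generators and top degree $s$.
So $K_{s(2s-1),s}(2s)\neq0$, and $\delta(2s^2)\geq s$.

Finally, the coordinate ring of $\LG(3,6)\subseteq\mathbb{P}^{13}$ is Cohen-Macaulay with Hilbert series $(1+7t+7t^2+t^3)/(1-t)^7$.
An Artinian reduction has $7$ generators and top degree $3$, so $K_{7,3}(3)\neq0$ and $\delta(10)\geq3$.
The coefficient of $t^6$ in $(1+7t+7t^2+t^3)(1-t)^7$ is
\[ \sum_k(-1)^k\dim K_{k,6-k}(3)=70>0.\]
Since $K_{6,0}(3)=0$, this shows that $\delta(6)\geq2$.
\end{proof}

To compare the coinvariants of chains with the coinvariants of homology, we need two known results.
Let $m\geq3$ and $j<m$.
\begin{enumerate}
\item[(B)] If $\Gamma$ has finite index in $\Sp_{2m}(\ZZ)$ and $N$ is a non-trivial irreducible algebraic representation, then $H_j(\Gamma,N)=0$. This is Borel's vanishing theorem \cite{Bor}, in the range given in \cite[Theorem 2]{Tsh}.
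\item[(S)] The map $H_j(\Sp_{2m}(\QQ),\ZZ)\to H_j(\Sp_{2m+2}(\QQ),\ZZ)$ is an isomorphism \cite[Theorem A]{SW}.
\end{enumerate}
The vanishing in (B) also holds for $\Sp_{2m}(\QQ)$.
Indeed, this group acts on the acyclic complex of tuples of elements of $\Sp_{2m}(\QQ)/\Sp_{2m}(\ZZ)$, and all stabilisers are conjugate to subgroups of finite index in $\Sp_{2m}(\ZZ)$.

\begin{proposition}
\label{prop:compare}
Let $s\geq\max(2,\delta(n))$.
Then the natural map
\[ H_{n-s}\big(G,\,C(V)\otimes\Phi_r(V)\big)\longrightarrow K_{n-s,s}(r)\]
from hyperhomology to the homology of the coinvariants is an isomorphism.
\end{proposition}

\begin{proof}
Put $R_{m,j}=H_j(\Sp_{2m}(\QQ),\Phi_r(\QQ^{2m}))$ and $R_m=\bigoplus_jR_{m,j}$.
Orthogonal sum makes $\bigoplus_m R_m$ a graded-commutative algebra, with $R_{m,0}=A_m$.
By \eqref{eq:stabiliser} and the K\"unneth formula, the hyperhomology spectral sequence has first page
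\[ E^1_{n-m,*}=\Lambda^{n-m}(R_1)\otimes R_m,\]
with exterior powers in the graded sense and the Koszul differential.
Its bottom row is the complex of Lemma \ref{lm:howe}.
So it suffices to show that $E^2_{n-m,e}=0$ if $e\geq1$ and $n-m+e\leq n-s$, that is, $m\geq s+e$.

Filter $E^1$ by the number $t$ of exterior factors from $R_{1,>0}$.
The associated graded complex is a sum of tensor products of $\Lambda^t(R_{1,>0})$ with the Koszul complexes of the $A$-modules $R_{*,j}$.
Thus we need the latter to be exact at $\Lambda^iA_1\otimes R_{m,j}$ when $j\leq e$ and $i+m\leq n$.

Projection to the coinvariants and stabilisation give a map of $A$-modules
\[ R_{*,j}\longrightarrow H_j(\Sp_\infty(\QQ),\QQ)\otimes A .\]
Since $m\geq3$ and $m>j$, it is an isomorphism in degrees $m$ and $m+1$ by (B) and (S).
It is also surjective in degree $m-1$, because the trivial summands of $\Phi_r$ split off, $j<m-1$, and the isomorphism (S) holds in \cite{SW} without the restriction $m\geq 3$.
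Hence the homology in question is $H_j(\Sp_\infty(\QQ),\QQ)\otimes K_{i,m}(r)$.
This is zero because $i+m\leq n$ and $m>\delta(n)$.
\end{proof}

\begin{theorem}
\label{thm:rational}
Let $V$ be a symplectic space of genus $n$ over $\QQ$, and let $s\geq2$.
\begin{enumerate}
\item If $\delta(n)<s$, then $\Hh_j(V)=0$ for all $j\leq n-s$.
\item If $\delta(n-1)<\delta(n)=s$, then $\Hh_{n-s}(V)\otimes\QQ$ is a sum of algebraic representations, and for all $r$ the natural map
\[\big(\Hh_{n-s}(V)\otimes\Phi_r(V)\big)_G\longrightarrow K_{n-s,s}(r)\]
is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$, and we may assume that $n\geq s$.
In both cases, \eqref{eq:hyp} holds by induction, since $\delta$ is non-decreasing.
By Theorem \ref{thm:algebraic}(1), the hyperhomology group in Proposition \ref{prop:compare} equals $(M\otimes\Phi_r(V))_G$, where $M=\Hh_{n-s}(V)$.
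Together with Theorem \ref{thm:algebraic}(2), this proves (2).
In case (1), these coinvariants vanish for all $r$.
Hence $M\otimes\QQ=0$ by Theorem \ref{thm:algebraic}(2), and $M=0$ by Theorem \ref{thm:algebraic}(3).
\end{proof}

\section{Change of field}

We first pass from $\QQ$ to an arbitrary field $\KK$ of characteristic $0$.
A \textit{$\QQ$-form} of a $\KK$-space $W$ is the $\QQ$-span $W_0$ of a basis on which $\Psi$ takes rational values.

Let $W\neq0$ have a radical of dimension at most $1$.
We write $\Ss(W)$ for the poset of non-degenerate subspaces other than $0$ and $W$.
It has dimension $d(W)=\lceil\dim W/2\rceil-2$, and we put $\St(W)=\widetilde H_{d(W)}(\Ss(W),\ZZ)$.
The first assertion of the next lemma is known (cf. \cite{Das,vdKL}), but we need its proof for the second.

\begin{lemma}
\label{lm:steinberg}
The reduced homology of $\Ss(W)$ is concentrated in degree $d(W)$.
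Let $h$ be a linear form on $W$ that is injective on $\Rad(W)$.
Then $\St(W)$ is generated by the images of the groups $\St(W_0)$, where $W_0$ runs over the $\QQ$-forms of $W$ with $h(W_0)\subseteq\QQ$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$.
If $\dim W\leq2$, the poset is empty and the claim is clear.
Otherwise, we may assume that $h\neq0$.
Let $H=\ker h$.

The elements of $\Ss(W)$ contained in $H$ form a cone if $\dim W$ is odd, and they form $\Ss(H)$ if $\dim W$ is even.
Add the remaining elements $U$ in order of decreasing dimension.
When $U$ is added, its link is the join $\Ss(U\cap H)*\Ss(U^\perp)$, and
\[ d(U\cap H)+d(U^\perp)+2=d(W).\]
This proves the first assertion.
It also gives a filtration of $\St(W)$ whose quotients are sums of the groups $\St(U\cap H)\otimes\St(U^\perp)$, together with $\St(H)$ in the even case.

Let $U\not\subseteq H$ be non-degenerate, where we allow $U=W$.
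We claim that $\St(U\cap H)$ is generated by the groups $\St(U_0\cap H)$, for $\QQ$-forms $U_0$ of $U$ on which $h$ is rational.
Write $h|_U=\Psi(u,\cdot)$, so $u$ spans the radical of $U\cap H$.
Apply the induction hypothesis to $U\cap H$ and a linear form with value $1$ at $u$.
Each resulting $\QQ$-form contains $u$, so it can be written as $\QQ u\oplus L$ with $L$ non-degenerate.
Adjoining a vector $u'\in U\cap L^\perp$ with $\Psi(u,u')=1$ gives the required $U_0$.

For $U=W$, the claim takes care of $\St(H)$.
For $U\neq W$, the claim and the induction hypothesis for $(U^\perp,h)$ show that $\St(U\cap H)\otimes\St(U^\perp)$ is generated by groups $\St(U_0\cap H)\otimes\St(U_0')$, where $W_0=U_0\oplus U_0'$ is a $\QQ$-form of $W$ on which $h$ is rational.
Such a group is a summand of a quotient in the analogous filtration of $\St(W_0)$, and the two filtrations are compatible.
The second assertion follows.
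\end{proof}

\begin{proposition}
\label{prop:charzero}
Let $V$ be a symplectic space of genus $n\geq2$ over a field $\KK$ of characteristic $0$.
Then $\Hh_j(V)=0$ for $j<n-\delta(n)$.
\end{proposition}

\begin{proof}
We work with functors from the groupoid of symplectic $\KK$-spaces to abelian groups.
They form a symmetric monoidal abelian category under the usual convolution product
\[ (P\otimes Q)(U)=\bigoplus_{U=U'\perp U''}P(U')\otimes Q(U''),\]
whose unit $\one$ is $\ZZ$ in genus $0$.
Let $\bA(U)=\ZZ$, and let $\bB(U)$ be the free abelian group on the $\QQ$-forms of $U$.
Orthogonal sum makes $\bA$ and $\bB$ commutative algebras augmented over $\one$, and there is a surjective homomorphism $\bB\to\bA$.
We compute $\Tor$ with normalised bar constructions.
Call a graded functor \textit{linear} if its value in genus $m$ is concentrated in degree $m$.

The complex $\BAR(\one,\bA,\one)(U)$ is spanned by the ordered orthogonal decompositions of $U$.
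For $U\neq 0$, it is the augmented chain complex of $\Ss(U)$, shifted by $2$.
Likewise $\BAR(\one,\bB,\one)(U)$ is the sum of the corresponding complexes for all $\QQ$-forms of $U$.
By Lemma \ref{lm:steinberg}, the map
\begin{equation}
\label{eq:onto}
\Tor^\bB(\one,\one)\longrightarrow\Tor^\bA(\one,\one)
\end{equation}
is a surjection between linear functors with free values.

We claim that $N=\Tor^\bB(\one,\bA)$ is also linear with free values.
We follow the argument for large homomorphisms of local rings \cite{Lev}.
Under the shuffle product, $D=\BAR(\one,\bB,\bA)$ is a commutative differential graded $\bA$-algebra with homology $N$.
As $N_0=\one$, the augmentation ideal of $\bA$ acts trivially on $N$.
Since $D$ consists of free $\bA$-modules, $\BAR(D,\bA,\one)$ is quasi-isomorphic to $D\otimes_\bA\one=\BAR(\one,\bB,\one)$.
Filtering by bar degree, we obtain the change of rings spectral sequence
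\[ E^2_{i,j}=N_j\otimes\Tor_i^\bA(\one,\one)\ \Longrightarrow\ \Tor^\bB_{i+j}(\one,\one).\]
Its differentials are $N$-linear, and they vanish on the bottom row because the edge map \eqref{eq:onto} is onto.
The bottom row generates $E^2$ over $N$, so all differentials vanish.
Hence $N=E^2_{0,*}$ embeds in $\Tor^\bB(\one,\one)$, and the claim follows.

Let $\bB_1$ be the part of $\bB$ of genus $1$.
For a $\bB$-module $P$, let $\Kos(P)=\Lambda(\bB_1)\otimes P$ be its Koszul complex, which is an exact functor of $P$.
Then $\Kos(\bB)(U)=\bigoplus_{U_0}C(U_0)$, where $U_0$ runs over the $\QQ$-forms of $U$.
On the other hand, $\Kos(\bA)(V)$ is the chain complex of frames of $V$ with a $\QQ$-form on each plane.
Choosing one $\QQ$-form for every plane exhibits $C(V)$ as a retract of it.

Now $\Kos(\bA)$ is quasi-isomorphic to $\Kos(\BAR(\bB,\bB,\bA))$.
As a graded object, the latter is $\Kos(\bB)\otimes D$.
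Filter it by the genus of the factor $D$.
The associated graded complex is the tensor product of the complexes $\Kos(\bB)$ and $D$, with homology $H(\Kos(\bB))\otimes N$.
At $V$ and in degree $j$, this is a sum of copies of groups $\Hh_{j-m}(U_0)$, where $U_0$ is a symplectic $\QQ$-space of genus $n-m$.
These vanish for $j<n-\delta(n)$, by Theorem \ref{thm:rational}(1) with $s=\delta(n)+1$.
\end{proof}

Because Proposition \ref{prop:charzero} covers \textit{all} fields of characteristic $0$, we can reach large characteristic by a compactness argument.

\begin{proposition}
\label{prop:vanish}
For $n\geq2$, the conclusion of Proposition \ref{prop:charzero} holds over every field whose characteristic is sufficiently large with respect to $n$.
\end{proposition}

\begin{proof}
Define the length of a chain as the sum of the absolute values of its coefficients.
Fix $j<n-\delta(n)$ and $l\geq1$.
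We claim that there is $L$ such that, in characteristic greater than $L$, every $j$-cycle of length at most $l$ bounds a chain of length at most $L$.
Otherwise, choose a counterexample $(\KK_L,z_L)$ for each $L$ and form a non-principal ultraproduct.
This gives a field of characteristic $0$ and a $j$-cycle over it, which bounds a chain of some length $L_0$ by Proposition \ref{prop:charzero}.
Bounding a chain of length at most $L_0$ is a first-order condition on the coordinates of the planes of a cycle.
By {\L}o\'s's theorem it holds for infinitely many of the $z_L$, a contradiction.

We now construct maps $h_j:C_j(V)\to C_{j+1}(V)$, for $j<n-\delta(n)$, such that $\partial h_j+h_{j-1}\partial$ is the identity and the length of $h_j(\sigma)$ is bounded in terms of $n$ and $j$ only.
Start with $h_{-1}=0$.
For a frame $\sigma$ of size $j$, the chain $\sigma-h_{j-1}(\partial\sigma)$ is a cycle of bounded length, and the claim provides $h_j(\sigma)$.
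The claim is used for only finitely many pairs $(j,l)$, so this works in all sufficiently large characteristics.
\end{proof}

\begin{proposition}
\label{prop:nonvanish}
Let $V$ be a symplectic space of genus $n\geq2$ over a field $\KK$ whose characteristic is $0$ or sufficiently large with respect to $n$.
Then $\Hh_{n-\delta(n)}(V,\KK)\neq0$.
\end{proposition}

\begin{proof}
Let $s=\delta(n)\geq1$.
By Lemma \ref{lm:persist}, we may assume that $\delta(n-1)<s$.
If $s=1$ then $n=2$, and $\F(V)$ is a disjoint union of more than one edge.

Let $s\geq2$ and $k=n-s$, so $K_{k,s}(r)\neq0$ for some $r$.
By Theorem \ref{thm:rational}(2), there are an equivariant cocycle $f:C_k(\QQ^{2n})\to\Phi_r(\QQ^{2n})^*$ and a cycle $z$ with $f(z)\neq0$.
Let $\sigma_0$ be the frame formed by the first $k$ coordinate planes.
After scaling, $e=f(\sigma_0)$ lies in $\Phi_r(\ZZ^{2n})^*$.
This vector is fixed by the root subgroups of $\SL_2^k\times\Sp_{2s}$ and is alternating under $\mathfrak S_k$.
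The cocycle condition is a linear relation among the images of $e$ under permutations of the coordinate planes.
All of these are polynomial identities over $\ZZ$.
Hence $f_\KK(g\sigma_0)=ge$, for $g\in\Sp_{2n}(\KK)$, defines a cocycle with values in $\Phi_r(\KK^{2n})^*$ over any field $\KK$.

Write $z=\sum_i n_ig_i\sigma_0$ with $g_i\in\Sp_{2n}(\ZZ[1/L])$ for some $L$.
If $L$ is invertible in $\KK$, the same expression defines a cycle $z_\KK$ over $\KK$, and $f_\KK(z_\KK)$ is the image of $f(z)$.
This is non-zero unless the characteristic of $\KK$ is one of finitely many primes.
\end{proof}

\section{Simple connectivity}

By \cite[Theorem 1.1]{Pit}, $\F(V)$ is connected for $n\geq3$ and simply connected for $n\geq5$, over any field.
To apply the Hurewicz theorem, we also need the case $n=4$.

\begin{lemma}
\label{lm:four}
If $V$ is a symplectic space of genus $4$ over a field of characteristic different from $2$, then $\F(V)$ is simply connected.
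\end{lemma}

\begin{proof}
Fix a symplectic basis $a_i,b_i$, the frame $\sigma$ formed by the planes $S_i=\gen{a_i,b_i}$, and a lift $\tilde\sigma$ of $\sigma$ to the universal cover.
The stabiliser $G_i$ of $S_i$ in $G=\Sp(V)$ acts on the cover, fixing the corresponding vertex of $\tilde\sigma$.
These actions agree on the intersections $G_i\cap G_j$.
In particular, every root element has a canonical lift.
We show that these lifts satisfy the Steinberg relations, which present $G$ \cite[\S6]{Ste}.

Each relation takes place in some $G_i$, except for the commutation of two root subgroups whose roots together involve all four indices.
By symmetry, it suffices to treat $\varepsilon_1+\varepsilon_3$ and $\varepsilon_2+\varepsilon_4$.
Let $x_{ij}(t)$ be the lift of the root element $b_i\mapsto b_i+ta_j$, $b_j\mapsto b_j+ta_i$.
For $t\neq0$ put
\[ c=[x_{13}(t),x_{24}(u)],\qquad c'=[x_{14}(u),x_{23}(t)].\]
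The elements $x_{13}(\cdot)$ and $x_{24}(\cdot)$ commute with $x_{14}(\cdot)$ and $x_{23}(\cdot)$.
Conjugate the relation $[x_{13}(t),x_{23}(t)]=1$ by the lifted root element with $a_3\mapsto a_3+(u/t)a_4$, and the relation $[x_{13}(t),x_{14}(u)]=1$ by the one with $a_1\mapsto a_1+a_2$.
Each conjugate can be computed in some $G_i$, and we get
\begin{align*}
1&=[x_{13}(t)x_{14}(u),\,x_{23}(t)x_{24}(u)]=cc',\\
1&=[x_{13}(t)x_{23}(t),\,x_{14}(u)x_{24}(u)]=c(c')^{-1}.
\end{align*}
So $c^2=1$, and $c=c'$ commutes with $x_{13}(t)$.
Hence $[x_{13}(2t),x_{24}(u)]=c^2=1$, as required.

Thus the action of $G$ lifts to the cover, extending the actions of the $G_i$.
Since $G_i$ is transitive on the maximal frames containing $S_i$ and the cover is connected, $G$ is transitive on the maximal simplices of the cover.
The stabiliser of $\sigma$ is generated by its intersections with the $G_i$, so it stabilises $\tilde\sigma$.
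Therefore the cover has only one sheet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Take $p_0(n)\geq2$ large enough for Propositions \ref{prop:vanish} and \ref{prop:nonvanish} in every genus up to $n$.
Item (1) follows from Propositions \ref{prop:charzero} and \ref{prop:vanish}, simple connectivity for $n\geq4$, and the Hurewicz theorem.
Item (2) is Proposition \ref{prop:nonvanish}.

The lower and the bounded intervals of $\redF(V)$ are face posets of skeleta of simplices, so they are spherical.
The non-empty upper intervals are the posets $\redF(\sigma^\perp)$.
Hence $\redF(V)$ is homotopy Cohen-Macaulay if and only if the frame complex in genus $m$ is $(m-3)$-connected for all $2\leq m\leq n$.
By items (1) and (2), this means that $\delta(n)=1$.
So item (3) follows from Theorem \ref{main:delta}.
\end{proof}

\section{An obstruction over every field}

In this section, we prove Theorem \ref{main:allfields} by mapping the chains of $\F(V)$ to those of a complex with $8$ vertices.
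Let $\Delta$ be the simplicial complex whose simplices are the subsets of the cube $\{0,1\}^3$ that contain none of its six square faces.
Consider the following four disjoint edges of the cube, where $*$ denotes a free coordinate:
\[ e_1=(*,0,0),\qquad e_2=(0,*,1),\qquad e_3=(*,1,0),\qquad e_4=(1,*,1).\]
Let $\Sigma$ be the $3$-sphere formed by the subsets that contain no $e_i$.
Every square contains some $e_i$, so $\Sigma\subseteq\Delta$.

\begin{lemma}
\label{lm:cube}
The inclusion $\Sigma\subseteq\Delta$ induces an isomorphism in integral homology.
\end{lemma}

\begin{proof}
It suffices to prove this for the inclusion $\Delta^\vee\subseteq\Sigma^\vee$ of Alexander duals.
The facets of $\Delta^\vee$ are the six squares, and their nerve is the boundary of an octahedron.
The facets of $\Sigma^\vee$ are the complements of the $e_i$, and their nerve is the boundary of a tetrahedron.
A map of nerves corresponding to the inclusion sends each square to an edge disjoint from it.
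We send the squares $x_2=1$, $x_1=1$, $x_2=0$, $x_1=0$, $x_3=1$, $x_3=0$ to $e_1,e_2,e_3,e_4,e_1,e_2$ respectively.
Exactly one triangle maps onto $\{e_2,e_3,e_4\}$, so this map has degree $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:allfields}]
By Lemma \ref{lm:persist}, it is enough to show that $\Hh_4(V,\KK)\neq0$ for $n=6$.

For a plane $S$ with symplectic basis $a,b$, let $\beta_S=a\wedge b$.
For a non-degenerate subspace $U$, let $\gamma_i(U)\in\Lambda^{2i}V$ be the $i$-th elementary symmetric function of the $\beta_S$, where $S$ runs over a maximal frame of $U$.
This does not depend on the frame, since it is the $i$-th divided power of the bivector dual to $\Psi|_U$.
We work in the commutative ring $R=(\Lambda^{\mathrm{even}}V)^{\otimes3}$.
For $p\in\{0,1\}^3$ and $d\in\ZZ^3$, put
\[ \beta_S^p=\beta_S^{p(1)}\otimes\beta_S^{p(2)}\otimes\beta_S^{p(3)},\qquad \gamma_d(U)=\gamma_{d(1)}(U)\otimes\gamma_{d(2)}(U)\otimes\gamma_{d(3)}(U).\]
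If $S\perp U$, then $\gamma_d(S\oplus U)=\sum_p\beta_S^p\,\gamma_{d-p}(U)$.

Given a linear form $\lambda$ on $R$ and an oriented frame $\sigma=(S_1,\ldots,S_j)$, define
\[ \psi(\sigma)=\sum_{p_1,\ldots,p_j\in\{0,1\}^3}\lambda\Big(\beta_{S_1}^{p_1}\cdots\beta_{S_j}^{p_j}\ \gamma_{(3,3,3)-p_1-\cdots-p_j}(\sigma^\perp)\Big)\,[p_1,\ldots,p_j],\]
where the oriented simplex $[p_1,\ldots,p_j]$ is zero if two entries coincide.
The formula for $\gamma_d(S\oplus U)$ shows that $\psi$ commutes with the boundary.
Since $\gamma_i(\sigma^\perp)=0$ unless $0\leq i\leq 6-j$, in a non-zero term each coordinate takes each of the values $0$ and $1$ at most three times.
So $\psi$ is a chain map from $C(V)\otimes\KK$ to the augmented chain complex of $\Delta$ over $\KK$.

Fix a symplectic basis $a_1,b_1,\ldots,a_6,b_6$, and put $v_1=v_2=a_5$ and $v_3=v_4=a_6$.
For $1\leq i\leq4$ let $S_i(t)=\gen{a_i,b_i+tv_i}$.
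Planes with different indices are orthogonal, so
\[ z=\big(S_1(1)-S_1(0)\big)*\cdots*\big(S_4(1)-S_4(0)\big)\]
is a $4$-cycle.
The frame $\sigma=(S_1(t_1),\ldots,S_4(t_4))$ extends to a maximal frame whose bivectors are
\begin{gather*}
\beta_i=a_ib_i+t_ia_iv_i\quad(1\leq i\leq 4),\\
\beta_5=a_5b_5-t_1a_1a_5-t_2a_2a_5,\qquad \beta_6=a_6b_6-t_3a_3a_6-t_4a_4a_6.
\end{gather*}
Let $\lambda=\lambda_1\otimes\lambda_2\otimes\lambda_3$, where $\lambda_1,\lambda_2,\lambda_3$ extract the coefficients of the monomials
\[ (a_1a_5)(a_3a_6)(a_4b_4),\qquad (a_2a_5)(a_4a_6)(a_3b_3),\qquad (a_2b_2)(a_4b_4)(a_5b_5).\]
On products of three of the $\beta_i$, the only possibly non-zero values are the following:
\begin{align*}
\lambda_1(\beta_i\beta_j\beta_4)&=\pm t_1t_3\quad\text{for } i\in\{1,5\},\ j\in\{3,6\},\\
\lambda_2(\beta_i\beta_j\beta_3)&=\pm t_2t_4\quad\text{for } i\in\{2,5\},\ j\in\{4,6\},\\
\lambda_3(\beta_2\beta_4\beta_5)&=1.
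\end{align*}
In the first two lines, each of the indices $5$ and $6$ contributes a factor $-1$.
It follows that only the terms with $p_i\in e_i$ for all $i$ contribute to $\psi(\sigma)$, and that
\[ \psi(\sigma)=t_1t_2t_3t_4\,[\Sigma],\]
where $[\Sigma]$ is a fundamental cycle of $\Sigma$.
Hence $\psi(z)=[\Sigma]$, which is not a boundary by Lemma \ref{lm:cube}.
\end{proof}

\section{Final remarks}

\begin{remark}
Consider the simplicial complex of hyperbolic pairs of $V$.
Its vertices are the pairs $(a,b)$ with $\Psi(a,b)=1$, and its simplices are the sets of mutually orthogonal pairs.
As in Lemma \ref{lm:radical}, its chain complex is the direct sum of $C(V)$ and of copies of the complexes $C(\tau^\perp)$ shifted by $|\tau|$.
So, over the fields of Theorem \ref{main:thm}, its first non-zero reduced homology group also lies in degree $n-\delta(n)-1$.
\end{remark}

Our results leave several questions open.
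We do not have a closed formula for $\delta(n)$, and we do not know whether $\delta(n)/\sqrt n$ converges.
The upper bound of Theorem \ref{main:delta}, rounded down, is attained for all $n\leq15$.
The compactness argument gives no explicit value for $p_0(n)$.
In particular, Theorem \ref{main:thm} does not describe the growth of the connectivity over a fixed field of positive characteristic.

Finally, it would be interesting to have an analogue for the unitary frame complexes of \cite{PW22}, where skew Howe duality suggests that ordinary Grassmannians should replace the Lagrangian ones.
Our proof does not carry over directly, since Lemma \ref{lm:generators} uses that $i$ vectors in general position lower the genus by only $\lceil i/2\rceil$.

\begin{thebibliography}{99}

\bibitem{ALD} G. Antonelli and E. Le Donne, \textit{Polynomial and horizontally polynomial functions on Lie groups}, arXiv:2011.13665.

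\bibitem{Bor} A. Borel, \textit{Stable real cohomology of arithmetic groups II}, in: Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 21--55.

\bibitem{Cha} R. Charney, \textit{A generalization of a theorem of Vogtmann}, J. Pure Appl. Algebra 44 (1987), 107--125.

\bibitem{Das} K. M. Das, \textit{Some results about the Quillen complex of $\Sp_{2n}(q)$}, J. Algebra 209 (1998), 427--445.

\bibitem{Dj} D. \v{Z}. Djokovi\'c, \textit{A representation theorem for $(X_1-1)(X_2-1)\cdots(X_n-1)$ and its applications}, Ann. Polon. Math. 22 (1969), 189--198.

\bibitem{Gar} H. Garland, \textit{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973), 375--423.

\bibitem{Hel} S. Helgason, \textit{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{Howe} R. Howe, \textit{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, in: The Schur lectures (1992), Israel Math. Conf. Proc. 8, 1995, 1--182.

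\bibitem{vdKL} W. van der Kallen and E. Looijenga, \textit{Spherical complexes attached to symplectic lattices}, Geom. Dedicata 152 (2011), 197--211.

\bibitem{Lev} G. Levin, \textit{Large homomorphisms of local rings}, Math. Scand. 46 (1980), 209--215.

\bibitem{MvdK} B. Mirzaii and W. van der Kallen, \textit{Homology stability for unitary groups}, Doc. Math. 7 (2002), 143--166.

\bibitem{Pit} K. I. Piterman, \textit{On the frame complex of symplectic spaces}, arXiv:2305.02940.

\bibitem{PW22} K. I. Piterman and V. Welker, \textit{Homotopy properties of the complex of frames of a unitary space}, arXiv:2208.12626.

\bibitem{Sch} M. Schlichting, \textit{On the homology stability problem for symplectic groups}, preprint.

\bibitem{SW} D. Sprehn and N. Wahl, \textit{Homological stability for classical groups}, Trans. Amer. Math. Soc. 373 (2020), 4807--4861; arXiv:1812.08742.

\bibitem{Ste} R. Steinberg, \textit{Lectures on Chevalley groups}, Univ. Lecture Ser. 66, Amer. Math. Soc., 2016.

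\bibitem{Tsh} B. Tshishiku, \textit{Borel's stable range for the cohomology of arithmetic groups}, J. Lie Theory 29 (2019), 1093--1102; arXiv:1904.04902.

\end{thebibliography}

\end{document}
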